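\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\cC}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Disjoint translates of Cross-Polytopes and Simplices\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much volume can be occupied by disjoint translates of the $n$ dimensional cross-polytope and simplex when $n$ is large. Two questions are considered: (a) the largest density of a packing of the whole space, and (b) Rado's problem of selecting a disjoint subfamily of large volume from a given finite family. For the first, we prove that the density is at most $0.6855^n$ for the cross-polytope and at most $0.3428^n$ for the simplex. This improves exponentially on the bounds of Rankin and of Rogers and Shephard. For the second, we show that the Rado constant of the cross-polytope is at most $2.62^{-n}$. It is therefore exponentially smaller than that of the Euclidean ball, and the ball is not the worst symmetric body for Rado's problem. Both results come from one upper bound for codes in the $\ell_1$ metric, which combines a trace inequality with a kernel built from Legendre polynomials.
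\end{abstract}

\section{Introduction}\label{S.intro}

Packings of convex bodies appear in number theory, in the theory of error-correcting codes and in the study of dense phases of matter. A packing by translates of a symmetric body is the same thing as a set of points that are well separated in the associated norm, so its density measures the rate of a code. In high dimensions, the optimal density is unknown even on the exponential scale for most classical bodies. Every symmetric convex body in $\R^n$ has a packing of density at least $2^{-n}$, as one sees by adding translates until no more fit. Upper bounds have to use the shape of the body, since the cube tiles space. For the Euclidean ball, the first exponential upper bound is due to Blichfeldt~\cite{Bl}, and Kabatiansky and Levenshtein~\cite{KL} improved it by harmonic analysis on the sphere. Their argument depends on rotational symmetry, which other norms do not have.

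We consider the other two regular polytopes that exist in every dimension, the cross-polytope $B_1^n$ and the simplex $\Delta^n$. Packings of the cross-polytope are the continuous version of codes in the Lee and Manhattan metrics, and lattice packings of the simplex govern the size of Sidon sets of large order in finite abelian groups~\cite{KT}.

Our first question is the translative packing density $\delta_T$ of these two bodies. For the cross-polytope, the best bound in the literature is Rankin's from 1948~\cite{Ra}; see~\cite[Section 3.2]{SSSZ}. Its base is about $0.743$. For the simplex, the standard bound is $\delta_T(\Delta^n)\le 2^n/\binom{2n}{n}=2^{-n+o(n)}$, which goes back to Rogers and Shephard~\cite{RS}.

Our second question is a selection problem of Rado~\cite{Rado}. Given finitely many translates of a symmetric convex body $K$, one looks for a disjoint subfamily that covers a large fraction of their union. The fraction $f(K)$ that can always be achieved lies between $3^{-n}$ and $2^{-n}$. The cube attains the upper value, and it is not known how close $f(K)$ can come to the lower one. The smallest upper bound that we know of in the literature, for any symmetric body, is $2.447^{-n}$ for the Euclidean ball~\cite{DD}. We show that the cross-polytope is exponentially worse than the ball.

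Table~\ref{T.summary} lists the bases of the exponential bounds. In each row a gap remains between the lower and the upper bound, and we do not determine the true rate.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
Quantity & Lower bound & Earlier upper bound & New upper bound\\
\hline\hline
$\delta_T(B_1^n)$ & $1/2$ & $0.743$ & $0.6855$\\
\hline
$\delta_T(\Delta^n)$ & $1/4$ & $1/2$ (or $0.372$, see Remark~\ref{R.sidon}) & $0.3428$\\
\hline
$f(B_1^n)$ & $1/3$ & $1/2$ & $1/2.62$\\
\hline
\end{tabular}
\caption{Bounds for the $n$-th roots of the three quantities as $n\to\infty$.}
\label{T.summary}
\end{table}

\subsection{Related works}

For the Euclidean ball, the exponent $0.599$ of~\cite{KL} was recently raised to $\frac12\log_2(2\pi/e)=0.604\ldots$ in~\cite{OAI}, and Zubrilina~\cite{Zu} obtained a further exponential gain. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} improved the upper bound for $\ell_p$ balls with $p>2$. They also observed that the Euclidean bound improves on Rankin's for $1.494\ldots\le p<2$, which leaves the case $p=1$ untouched. Fejes T\'oth, Fodor and V\'igh~\cite{FFV} proved an upper bound of order $0.8685^n$ for packings of cross-polytopes in which rotations are allowed. We only consider translates.

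For Rado's problem, Xie and Ge~\cite{XG} showed that $f(K)\ge 2/(3^n+2^n)$ for every symmetric $K$. The upper bound of Dall'Ara and Dumitrescu~\cite{DD} for the ball uses the Kabatiansky--Levenshtein bound to limit the size of disjoint subfamilies, and we follow this plan with a different family and a different code bound. In the other direction, it is proved in~\cite{RK} that the Euclidean ball satisfies
\begin{equation}\label{E.ball}
f(B_2^n)\ge \frac12\left(\frac{3\sqrt3}{2}\right)^{-n},\qquad \frac{3\sqrt3}{2}=2.598\ldots.
\end{equation}

The work closest to ours in method is that of Alrabiah and Guruswami~\cite{AG}. They bound the rate of a binary code by attaching a quantum state to each codeword and analyzing the pretty good measurement. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii~\cite{ABCR} carried this over to constant-composition codes, and Salmon~\cite{Sa} studied its relation to the Delsarte bound. Proposition~\ref{P.code} below is a version of their criterion for pure states, a continuous alphabet and the $\ell_1$ metric. We prove it from the beginning, using only linear algebra and the law of large numbers. The numerical gains come from the choice of states, and from a nonlinear change of coordinates that is optimized separately for each problem.

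\subsection{Organization of the paper}

Section~\ref{S.def} fixes the notation, and Section~\ref{S.main} contains the statements of the theorems. In Section~\ref{S.tools} we prove the code bound and explain how it will be used. The bounds on packing densities are derived in Section~\ref{S.packing}, and the bound on Rado's constant in Section~\ref{S.rado}.

\subsection{Definitions and Notations}\label{S.def}

All logarithms are natural unless a base is shown. We write
\[
B_1^n=\{x\in\R^n:\|x\|_1\le1\},\qquad \Delta^n=\Big\{x\in\R^n: x_i\ge0,\ \sum_i x_i\le 1\Big\}.
\]
These bodies have volumes $2^n/n!$ and $1/n!$.

\paragraph{Packing density.} Let $K\subset\R^n$ be a convex body. The translates $x+K$, $x\in X$, form a packing if their interiors are disjoint. The upper density of the packing is $\rho(X)\vol(K)$, where
\[
\rho(X)=\limsup_{R\to\infty}\frac{|X\cap[-R,R]^n|}{(2R)^n}.
\]
The supremum of these densities is $\delta_T(K)$.

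\paragraph{Rado's constant.} We denote by $f(K)$ the largest number $c$ with the following property: every finite family of translates of $K$ has a pairwise disjoint subfamily whose total volume is at least $c$ times the volume of the union of the family. Both $\delta_T$ and $f$ are affine invariants. In particular, our results for $\Delta^n$ hold for every simplex.

\paragraph{Profiles.} Let $I=(-1,1)$, let $P_k$ be the Legendre polynomials, and put $\varphi_k=\sqrt{k+1/2}\,P_k$. The functions $\varphi_k$ are orthonormal in $L^2(I)$. A \emph{profile} is a vector $a=(a_0,\ldots,a_r)$ with positive entries and $\sum_k a_k^2=1$. To a profile we associate
\[
A=\operatorname{diag}(a_0,\ldots,a_r),\qquad S=-\sum_{k}a_k^2\log a_k^2,\qquad \omega(s,s')=\sum_k a_k\varphi_k(s)\varphi_k(s').
\]
The function $\omega^2$ is a probability density on $I^2$. Both of its marginals are equal to
\[
q(s)=\sum_k a_k^2\varphi_k(s)^2,
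\]
which is an even polynomial with $q\ge a_0^2/2$. We write $\Pn$ for the probability measure on $I^n$ with density $\prod_i q(x_i)$.

\paragraph{The cut function.} For $t\in[-1,1]$, let $F(t)$ be the symmetric matrix with entries $F_{kl}(t)=\int_{-1}^t\varphi_k\varphi_l$, $0\le k,l\le r$. The probability that $t$ separates a pair of points with density $\omega^2$ is
\begin{equation}\label{E.p}
p(t)=2\int_{-1}^t\int_t^1\omega(s,s')^2\,ds'\,ds=2\tr\big(A^2F(t)\big)-2\tr\big(AF(t)AF(t)\big).
\end{equation}
This is an even polynomial that is positive on $I$ and vanishes at $\pm1$. Since $p'(-1)=2q(-1)>0$, the ratio $p(t)/(1-t^2)$ is bounded above and below by positive constants on $I$.

\paragraph{Coordinate maps.} For $w:I\to\R$ and $x\in I^n$, we write $w(x)=(w(x_1),\ldots,w(x_n))$. We call $w$ \emph{admissible} if it is continuous, piecewise $C^1$ and non-decreasing, and
\[
g(w):=\int_I p(t)w'(t)\,dt<\infty.
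\]

\section{Main Results}\label{S.main}

We begin with packings of the whole space.

\begin{theorem}\label{T.packing}
For all sufficiently large $n$, the following bounds hold.
\begin{enumerate}
\item \textbf{Cross-polytope.} $\delta_T(B_1^n)\le 0.6855^n$.
\item \textbf{Simplex.} $\delta_T(\Delta^n)\le 0.3428^n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R.sidon}
A set $X$ gives a packing of $K$ exactly when it gives a packing of $\frac12(K-K)$, and $\vol(\Delta^n-\Delta^n)=\binom{2n}{n}\vol(\Delta^n)$. Hence $\delta_T(\Delta^n-\Delta^n)\le0.6856^n$ for large $n$. Kova\v cevi\'c and Tan~\cite[Section 3.2]{KT} asked whether the lattice packing density of $\Delta^n-\Delta^n$ stays bounded away from $1$, so the answer is yes. This qualitative conclusion can also be drawn from Rankin's bound, because $\Delta^n-\Delta^n$ is a linear image of a central section of $B_1^{n+1}$. That route gives a base of about $0.372$ for the simplex.

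By~\cite[Theorem 2.1]{KT}, an abelian group containing a Sidon set of order $h$ with $n+1$ elements has at least $h^n/(n!\,\delta_T(\Delta^n))$ elements. For large $n$ and every $h\ge1$, it therefore has at least $(2.917h)^n/n!$ elements.
\end{remark}

Our second theorem concerns the selection of disjoint subfamilies.

\begin{theorem}\label{T.rado}
For all sufficiently large $n$, we have $f(B_1^n)\le 2.62^{-n}$.
\end{theorem}

Together with~\eqref{E.ball} and the inequality $3\sqrt3/(2\cdot 2.62)<0.992$, this gives the following comparison.

\begin{corollary}
For all sufficiently large $n$, we have $f(B_1^n)\le 0.992^n f(B_2^n)$. In particular, the Euclidean ball does not minimize Rado's constant among symmetric convex bodies.
\end{corollary}

\begin{remark}
The constants in both theorems come from general formulas, given in Propositions~\ref{P.packing} and~\ref{P.rado}. We evaluate these at profiles simple enough to be checked by hand, and we do not claim that the choices are optimal.
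\end{remark}

\section{Tools and Proof Outline}\label{S.tools}

A profile $a$ is fixed throughout this section.

\subsection{A trace inequality}

The first lemma bounds an expression that is quadratic in a matrix $N$ by one that is linear in $N^2$. It is a form of the concavity theorem of Wigner and Yanase~\cite{WY}, and we prove it by the usual Perron--Frobenius argument for positive maps.

\begin{lemma}\label{L.trace}
Let $B$ be a real symmetric matrix of order $r+1$. Let $L$ be the symmetric matrix with entries $L_{kl}=2(BAB)_{kl}/(a_k+a_l)$, so that
\begin{equation}\label{E.lyapunov}
LA+AL=2BAB.
\end{equation}
Then for every $d\ge1$ and every real symmetric operator $N$ on $\R^{r+1}\otimes\R^d$,
\[
\tr\big(N(B\otimes\Id)N(B\otimes\Id)\big)\le\tr\big(N^2(L\otimes\Id)\big).
\]
\end{lemma}

\begin{proof}
Consider the map $H(X)=\frac12(LX+XL)-BXB$ on complex matrices of order $r+1$. It is self-adjoint for the Hilbert--Schmidt inner product, and $H(A)=0$ by~\eqref{E.lyapunov}. Let $\lambda$ be its least eigenvalue. Since $H(X^*)=H(X)^*$, there is a Hermitian eigenvector $X\ne0$ for $\lambda$. Split $X=X_+-X_-$ into its positive and negative parts, and put $|X|=X_++X_-$. Then $|X|^2=X^2$, and
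\[
\tr(|X|B|X|B)-\tr(XBXB)=4\tr(X_+BX_-B)\ge0.
\]
So $|X|$ also minimizes the Rayleigh quotient of $H$, and is an eigenvector for $\lambda$. It is not orthogonal to the eigenvector $A$, because $A$ is positive definite. Hence $\lambda=0$, and $H$ is positive semidefinite.

Now write $N=\sum_{j,j'}N_{jj'}\otimes e_je_{j'}^{\top}$, where $e_1,\ldots,e_d$ is the standard basis of $\R^d$. The right side of the claimed inequality minus the left side equals $\sum_{j,j'}\langle N_{jj'},H(N_{jj'})\rangle\ge0$.
\end{proof}

\subsection{Codes in the $\ell_1$ metric}

We attach to each $s\in I$ and each $x\in I^n$ the unit vectors
\[
v(s)=\frac{1}{\sqrt{q(s)}}\big(a_0\varphi_0(s),\ldots,a_r\varphi_r(s)\big)^{\top},\qquad v_x=v(x_1)\otimes\cdots\otimes v(x_n).
\]
By the definition of $F$,
\begin{equation}\label{E.second moment}
\int_{-1}^t v(s)v(s)^{\top}q(s)\,ds=AF(t)A,\qquad \int_I v(s)v(s)^{\top}q(s)\,ds=A^2.
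\end{equation}
Let $L(t)$ be the matrix of Lemma~\ref{L.trace} for $B=F(t)$, and define
\[
\psi_t(s)=2\cdot\ind{s\le t}\big(1-2v(s)^{\top}F(t)v(s)\big)+2v(s)^{\top}L(t)v(s).
\]

\begin{lemma}\label{L.psi}
For $t\in I$, we have $\int_I\psi_t\,q=p(t)$ and $\int_I|\psi_t|\,q\le Cp(t)$, where $C$ depends only on the profile.
\end{lemma}

\begin{proof}
Write $F=F(t)$ and $L=L(t)$. Multiplying~\eqref{E.lyapunov} by $A$ and taking traces gives $\tr(LA^2)=\tr(AFAF)$. By~\eqref{E.second moment} and~\eqref{E.p},
\[
\int_I\psi_t\,q=2\tr(A^2F)-4\tr(AFAF)+2\tr(LA^2)=p(t).
\]
The entries of $F(t)$ and $L(t)$ are polynomials in $t$, so $\psi_t(s)$ is uniformly bounded. Both matrices vanish at $t=-1$, and both equal $\Id$ at $t=1$. It follows that $\psi_t(s)=O(1+t)$ for $s>t$, and $\psi_t(s)=O(1-t)$ for $s\le t$. Since $q$ is bounded, we get $\int_I|\psi_t|\,q=O(1-t^2)=O(p(t))$.
\end{proof}

For a finite set $\cC\subset I^n$, let $V$ be the matrix with columns $v_x$, $x\in\cC$, and let $M=(V^{\top}V)^{1/2}$. The columns are unit vectors, so
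\begin{equation}\label{E.rows}
\sum_{y\in\cC}M_{xy}^2=1\qquad\text{for all }x\in\cC.
\end{equation}
The numbers $M_{xy}^2$ are the transition probabilities of the pretty good measurement. The next lemma bounds the weight that they give to pairs separated by a cut in one coordinate.

\begin{lemma}\label{L.cut}
For every finite $\cC\subset I^n$, every $1\le i\le n$ and every $t\in I$,
\[
\sum_{x,y\in\cC}M_{xy}^2\,\big|\ind{x_i\le t}-\ind{y_i\le t}\big|\le\sum_{x\in\cC}\psi_t(x_i).
\]
\end{lemma}

\begin{proof}
Let $P$ be the diagonal matrix with $P_{xx}=\ind{x_i\le t}$. By~\eqref{E.rows}, the left side equals
\begin{equation}\label{E.cut}
2\tr P-2\tr(PMPM).
\end{equation}
Take a polar decomposition $V=UM$, where $U^{\top}U$ is the orthogonal projection onto the range of $M$. The symmetric operator $N=UMU^{\top}$ satisfies $N^2=VV^{\top}$. Let $F_i$ and $L_i$ act as $F(t)$ and $L(t)$ on the $i$-th tensor factor and as the identity on the others, and set $P'=U^{\top}F_iU$.

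Since $M$ is positive semidefinite, $\tr\big((P-P')M(P-P')M\big)\ge0$. Therefore
\[
\tr(PMPM)\ge2\tr(PMP'M)-\tr(P'MP'M).
\]
We have $MP'M=V^{\top}F_iV$, so
\[
\tr(PMP'M)=\sum_{x\in\cC}\ind{x_i\le t}\,v(x_i)^{\top}F(t)v(x_i).
\]
For the other term, Lemma~\ref{L.trace} gives
\[
\tr(P'MP'M)=\tr(F_iNF_iN)\le\tr(L_iVV^{\top})=\sum_{x\in\cC}v(x_i)^{\top}L(t)v(x_i).
\]
Substituting the last three displays into~\eqref{E.cut} proves the lemma.
\end{proof}

We can now prove the code bound. Its last step is the typical subspace argument of Schumacher~\cite{Sch}.

\begin{proposition}\label{P.code}
Let $w$ be admissible and $\varepsilon>0$. There are Borel sets $T_n\subset I^n$ with $\Pn(T_n)\to1$ such that the following holds for all large $n$. If $\cC\subset T_n$ and
\[
\|w(x)-w(y)\|_1\ge(g(w)+\varepsilon)n\qquad\text{for all distinct }x,y\in\cC,
\]
then $|\cC|\le e^{(S+\varepsilon)n}$.
\end{proposition}

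\begin{proof}
Put $g=g(w)$ and $c=\varepsilon/(2g+2\varepsilon)$. By Lemma~\ref{L.psi} and Fubini's theorem, the integral $\psi(s)=\int_I\psi_t(s)w'(t)\,dt$ converges absolutely for almost every $s$. Moreover, $\psi$ is integrable with respect to $q$ and $\int_I\psi\,q=g$.

Let $\Pi$ be the orthogonal projection of $(\R^{r+1})^{\otimes n}$ onto the span of those basis tensors $e_{k_1}\otimes\cdots\otimes e_{k_n}$ for which $\prod_i a_{k_i}^2\ge e^{-(S+\varepsilon/2)n}$. These products sum to $1$ over all multi-indices, so $\rank\Pi\le e^{(S+\varepsilon/2)n}$. By~\eqref{E.second moment},
\[
\int\|(\Id-\Pi)v_x\|_2^2\,d\Pn(x)=\tr\big((\Id-\Pi)(A^2)^{\otimes n}\big).
\]
The right side is the probability that $-\sum_i\log a_{k_i}^2>(S+\varepsilon/2)n$, where the $k_i$ are independent with distribution $(a_k^2)_k$. It tends to $0$ by the law of large numbers.

Let $T_n$ be the set of $x\in I^n$ such that every integral $\psi(x_i)$ converges absolutely and
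\[
\sum_{i=1}^n\psi(x_i)\le\Big(g+\frac\varepsilon2\Big)n,\qquad \|(\Id-\Pi)v_x\|_2\le\frac c2.
\]
The law of large numbers and Markov's inequality show that $\Pn(T_n)\to1$.

Let $\cC\subset T_n$ be as in the statement. We may assume that it is finite and non-empty. For $s,s'\in I$,
\[
|w(s)-w(s')|=\int_I\big|\ind{s\le t}-\ind{s'\le t}\big|\,w'(t)\,dt.
\]
Integrating Lemma~\ref{L.cut} against $w'(t)\,dt$ and summing over $i$, we obtain
\[
(g+\varepsilon)n\sum_{x\ne y}M_{xy}^2\le\sum_{x,y}M_{xy}^2\|w(x)-w(y)\|_1\le\Big(g+\frac\varepsilon2\Big)n|\cC|.
\]
By~\eqref{E.rows}, this means that $\sum_xM_{xx}^2\ge c|\cC|$. As $0\le M_{xx}\le1$, we also have $\tr M\ge c|\cC|$.

On the other hand, $\tr M$ is the nuclear norm $\|V\|_*$, the sum of the singular values of $V$. The matrix $\Pi V$ has rank at most $\rank\Pi$ and Hilbert--Schmidt norm at most $\sqrt{|\cC|}$. The nuclear norm of $(\Id-\Pi)V$ is at most the sum of the lengths of its columns. Hence
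\[
c|\cC|\le\|\Pi V\|_*+\|(\Id-\Pi)V\|_*\le\sqrt{|\cC|\rank\Pi}+\frac c2|\cC|.
\]
Thus $|\cC|\le4c^{-2}\rank\Pi$, which is at most $e^{(S+\varepsilon)n}$ for large $n$.
\end{proof}

\subsection{Volume of typical sets}

To use Proposition~\ref{P.code}, we need to know that $T_n$ has a large image in $\R^n$. This is a standard entropy estimate.

\begin{lemma}\label{L.volume}
Let $z:I\to\R$ be continuous and piecewise $C^1$ with $z'>0$. Suppose that $\log(z'/q)$ is integrable with respect to $q$, and put $h(z)=\int_Iq\log(z'/q)$. If $T_n\subset I^n$ are Borel sets with $\Pn(T_n)\to1$, then for every $\varepsilon>0$ and all large $n$,
\[
\vol z(T_n)\ge e^{(h(z)-\varepsilon)n}.
\]
\end{lemma}

\begin{proof}
The map $z$ is injective, so a change of variables gives
\[
\vol z(T_n)=\int_{T_n}\exp\Big(\sum_{i=1}^n\log\frac{z'(x_i)}{q(x_i)}\Big)\,d\Pn(x).
\]
For large $n$, the sum in the exponent is at least $(h(z)-\varepsilon/2)n$ on a subset of $T_n$ of probability at least $1/2$.
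\end{proof}

\subsection{Proof outline}

Both theorems compare the number of points allowed by Proposition~\ref{P.code} with the volume supplied by Lemma~\ref{L.volume}. They differ in the choice of the coordinate map.

For Theorem~\ref{T.packing}, we move the window $w(T_n)$ over a packing, as in Blichfeldt's averaging argument. Each position of the window contains at most $e^{(S+\varepsilon)n}$ centres, so we want its volume to be as large as possible for a given value of $g(w)$. By Jensen's inequality, the best choice is $w'$ proportional to $q/p$.

For Theorem~\ref{T.rado}, we place the centres of a family of cross-polytopes in $w(T_n)$, and we take $w$ to be constant near the two ends of $I$. This brings the centres closer together. The large coordinates that have been removed from the centres are supplied by the cross-polytopes themselves, through a second map $u$. The union of the family then contains the image of a typical set under $w+u$, while every disjoint subfamily remains small.

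\section{Estimating Packing Density}\label{S.packing}

In this section we first obtain a bound for an arbitrary profile, and then evaluate it to prove Theorem~\ref{T.packing}.

\subsection{The bound for a general profile}

\begin{proposition}\label{P.packing}
For a profile $a$, let
\[
\beta(a)=\exp\Big(1+S+\int_Iq\log p\Big).
\]
Then
\[
\limsup_{n\to\infty}\delta_T(B_1^n)^{1/n}\le\beta(a)\qquad\text{and}\qquad\limsup_{n\to\infty}\delta_T(\Delta^n)^{1/n}\le\frac{\beta(a)}2.
\]
\end{proposition}

\begin{proof}
Let $w(s)=\int_0^sq(t)/p(t)\,dt$. This map is admissible, with
\[
g(w)=1,\qquad h(w)=-\int_Iq\log p.
\]
It is odd and grows logarithmically at the ends of $I$, so it is integrable with mean zero with respect to $q$. Fix $\varepsilon>0$ and take $T_n$ from Proposition~\ref{P.code}. By the law of large numbers, we may shrink $T_n$ so that $|\sum_iw(x_i)|\le\varepsilon n$ on $T_n$ and still $\Pn(T_n)\to1$. Put $Z=w(T_n)$ and $\ell=(1+3\varepsilon)n/2$.

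Let $X$ be the set of translation vectors of a packing of $\ell B_1^n$ or of $\ell\Delta^n$. We claim that distinct points $\xi,\xi'\in X$ that lie in the same translate of $Z$ satisfy
\begin{equation}\label{E.separation}
\|\xi-\xi'\|_1\ge(1+\varepsilon)n.
\end{equation}
For the cross-polytope this is clear, since $\|\xi-\xi'\|_1\ge2\ell$. For the simplex, a vector belongs to $\Delta^n-\Delta^n$ exactly when its positive and negative parts both belong to $\Delta^n$. Thus
\[
\Delta^n-\Delta^n=\Big\{\zeta\in\R^n:\|\zeta\|_1+\Big|\sum_i\zeta_i\Big|\le2\Big\}.
\]
The vector $\xi-\xi'$ is not in the interior of $\ell(\Delta^n-\Delta^n)$, and the sum of its coordinates is at most $2\varepsilon n$ in absolute value. This gives~\eqref{E.separation}.

By Proposition~\ref{P.code}, for large $n$ every translate of $Z$ contains at most $e^{(S+\varepsilon)n}$ points of $X$. Averaging over translations in a large cube gives $\rho(X)\vol Z'\le e^{(S+\varepsilon)n}$ for every bounded measurable $Z'\subset Z$, and hence also for $Z$ itself. Lemma~\ref{L.volume} now yields
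\[
\rho(X)\le e^{(S-h(w)+2\varepsilon)n}.
\]
Finally, $n!\ge(n/e)^n$ shows that $\vol(\ell B_1^n)\le(e(1+3\varepsilon))^n$, and $\vol(\ell\Delta^n)=2^{-n}\vol(\ell B_1^n)$. We multiply by these volumes, take $n$-th roots, and let first $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
The profile $a=(1)$ has $S=0$ and $p(t)=(1-t^2)/2$. It gives $\beta=2/e=0.735\ldots$, and the window is a typical set of the logistic distribution. For this $w$, the centred form of the kernel $|w(s)-w(s')|$ is a multiple of the kernel of the Anderson--Darling statistic~\cite{AD}, whose eigenfunctions are the Legendre polynomials. This is our reason for building the states from them.
\end{remark}

\subsection{An explicit profile}\label{S.explicit}

Put $y=t^2$ and $\Gamma(t)=2F(t)-\Id$. Equation~\eqref{E.p} becomes
\[
p(t)=\frac12\Big(1-\sum_{k,l}a_ka_l\Gamma_{kl}(t)^2\Big),
\]
where $\Gamma_{kk}(t)=(2k+1)\int_0^tP_k^2$, and $\Gamma_{kl}(t)=\sqrt{(2k+1)(2l+1)}\int_{-1}^tP_kP_l$ for $k\ne l$. Write $1-\Gamma_{kk}^2=(1-y)D_{kk}$, and $\Gamma_{kl}^2=(1-y)^2D_{kl}$ for $k\ne l$. Then
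\begin{equation}\label{E.R}
p(t)=\frac{1-y}{2}R(y),\qquad R(y)=\sum_ka_k^2D_{kk}-2(1-y)\sum_{k<l}a_ka_lD_{kl}.
\end{equation}
From $P_0=1$, $P_1=t$, $P_2=(3t^2-1)/2$ and $P_3=(5t^3-3t)/2$ we find
\begin{gather*}
D_{00}=1,\qquad D_{11}=1+y+y^2,\qquad D_{22}=\tfrac1{16}(16-9y+91y^2-99y^3+81y^4),\\
D_{33}=\tfrac1{16}(16+16y+16y^2-425y^3+1339y^4-1475y^5+625y^6),\\
D_{01}=\tfrac34,\qquad D_{02}=\tfrac54y,\qquad D_{03}=\tfrac7{64}(5y-1)^2,\\
D_{12}=\tfrac{15}{64}(3y+1)^2,\qquad D_{13}=\tfrac{21}4y^3,\qquad D_{23}=\tfrac{35}{64}(5y^2-2y+1)^2.
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{T.packing}]
Take $a=(50,11,3,1)/\sqrt{2631}$. Then
\begin{align*}
q(t)&=\frac{10045+1245y+195y^2+175y^3}{21048},\\
R(y)&=\frac{56842+20042y+1917y^2+10447y^3+3107y^4-325y^5+1250y^6}{84192},
\end{align*}
and
\begin{equation}\label{E.num1}
S=\log2631-\frac{2500\log2500+121\log121+9\log9}{2631}<0.21257.
\end{equation}
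Let $\E$ denote integration with respect to $q(t)\,dt$. The identity
\[
\int_0^1t^{2j}\log(1-t^2)\,dt=\frac{2}{2j+1}\Big(\log2-\sum_{i=0}^j\frac1{2i+1}\Big)
\]
gives
\begin{equation}\label{E.num2}
\E\log(1-y)=2\log2-\frac{10045+415\cdot\frac43+39\cdot\frac{23}{15}+25\cdot\frac{176}{105}}{5262}<-0.64716.
\end{equation}

It remains to estimate $\E\log R$. We use the moments
\[
\mu_j=\E y^j=\frac1{10524}\Big(\frac{10045}{2j+1}+\frac{1245}{2j+3}+\frac{195}{2j+5}+\frac{175}{2j+7}\Big),
\]
whose values, rounded to seven decimals, are
\[
\begin{array}{c|c|c|c|c|c|c}
\mu_1&\mu_2&\mu_3&\mu_4&\mu_5&\mu_6&\mu_7\\ \hline
0.3463165&0.2113676&0.1524631&0.1193424&0.0980849&0.0832738&0.0723583
\end{array}
\]
Put $\kappa=3/8$. From the moments we get $\E[(1-\kappa y)R(y)]=0.671537\ldots$, so Jensen's inequality gives
\begin{equation}\label{E.num3}
\E\log\big((1-\kappa y)R(y)\big)<\log0.67154<-0.39818.
\end{equation}
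Since the moments decrease with $j$,
\begin{equation}\label{E.num4}
-\E\log(1-\kappa y)\le\sum_{j=1}^6\frac{\kappa^j\mu_j}{j}+\frac{\kappa^7\mu_7}{7(1-\kappa)}<0.14821.
\end{equation}
Combining~\eqref{E.R}--\eqref{E.num4} with $1-\log2<0.30686$, we obtain
\[
\log\beta(a)<0.30686+0.21257-0.64716-0.39818+0.14821=-0.37770.
\]
As $\log0.6855=-0.37760\ldots$, we have $\beta(a)<0.6855$ and $\beta(a)/2<0.3428$. Both parts of the theorem now follow from Proposition~\ref{P.packing}.
\end{proof}

\section{Estimating Rado's Constant}\label{S.rado}

We now construct the families that prove Theorem~\ref{T.rado}.

\subsection{The bound for a general profile}

\begin{proposition}\label{P.rado}
Let $a$ be a profile, let $0<\tau<1$, and put $m=2\int_\tau^1q$. Define
\begin{equation}\label{E.Lambda}
\Lambda=-(1-m)\log(1-m)-2m\log m-(1-m)-S-\int_{-\tau}^{\tau}q\log p.
\end{equation}
Then $\limsup_{n\to\infty}f(B_1^n)^{1/n}\le e^{-\Lambda}$.
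\end{proposition}

\begin{proof}
Let $\Phi(t)=\int_t^1q$ and $b=2m/(1-m)$. Define the odd non-decreasing maps
\[
w(s)=b\int_0^s\ind{|t|<\tau}\frac{q(t)}{p(t)}\,dt,\qquad u(s)=\int_0^s\ind{|t|\ge\tau}\frac{q(t)}{\Phi(|t|)}\,dt,
\]
and put $z=w+u$. The map $w$ is admissible, and
\[
g(w)=b(1-m)=2m,\qquad \int_I|u|\,q=2\int_\tau^1\Phi(t)u'(t)\,dt=m.
\]
The map $z$ satisfies the assumptions of Lemma~\ref{L.volume}. Substituting $\sigma=\Phi(|t|)$ on the two outer intervals gives
\begin{align*}
h(z)&=(1-m)\log b-\int_{-\tau}^\tau q\log p-2\int_0^{m/2}\log\sigma\,d\sigma\\
&=(1-m)\log b-\int_{-\tau}^\tau q\log p+m-m\log\frac m2.
\end{align*}
Comparing with~\eqref{E.Lambda}, we see that
\begin{equation}\label{E.Lambda2}
\Lambda=h(z)-S-\log(2em).
\end{equation}

Fix $\varepsilon>0$, put $\ell=(m+\varepsilon/2)n$, and take $T_n$ from Proposition~\ref{P.code} applied to $w$. By the law of large numbers and inner regularity, we may shrink $T_n$ so that it is compact, $\|u(x)\|_1<\ell$ on $T_n$, and still $\Pn(T_n)\to1$. For every $x\in T_n$, the point $z(x)$ then lies in the interior of $w(x)+\ell B_1^n$. The set $z(T_n)$ is compact, so finitely many of these translates cover it. By Lemma~\ref{L.volume}, the union of this finite family has volume at least $e^{(h(z)-\varepsilon)n}$ for large $n$.

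The centres of a disjoint subfamily are at mutual $\ell_1$ distance at least $2\ell=(g(w)+\varepsilon)n$. By Proposition~\ref{P.code}, such a subfamily has at most $e^{(S+\varepsilon)n}$ members. Each of them has volume $(2\ell)^n/n!\le(e(2m+\varepsilon))^n$. Therefore
\[
f(B_1^n)^{1/n}\le e(2m+\varepsilon)\,e^{S-h(z)+2\varepsilon}
\]
for all large $n$. Letting $\varepsilon\to0$ and using~\eqref{E.Lambda2} finishes the proof.
\end{proof}

\subsection{An explicit profile}

\begin{proof}[Proof of Theorem~\ref{T.rado}]
Take $a=(10,1)/\sqrt{101}$ and $\tau=3/5$. With $y=t^2$, the formulas of Section~\ref{S.explicit} give
\[
q(t)=\frac{100+3y}{202},\qquad p(t)=\frac{43}{101}(1-y)\Big(1+\frac{16y+y^2}{86}\Big).
\]
We also have
\[
1-m=\frac{100\tau+\tau^3}{101}=0.596198\ldots,\qquad S=\log101-\frac{100}{101}\log100<0.05555.
\]
The inequalities $\log(1-y)\le-y-y^2/2$ and $\log(1+x)\le x$ show that
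\[
-\log p(t)\ge\log\frac{101}{43}+\frac{35y+21y^2}{43}.
\]
Using $q\ge50/101$ in the second term, we obtain
\[
-\int_{-\tau}^\tau q\log p\ge(1-m)\log\frac{101}{43}+\frac{100}{101\cdot43}\Big(\frac{35\tau^3}{3}+\frac{21\tau^5}{5}\Big)>0.50910+0.06554.
\]
Finally, $-(1-m)\log(1-m)>0.30834$ and $-2m\log m>0.73235$. Substituting into~\eqref{E.Lambda} gives
\[
\Lambda>0.30834+0.73235-0.59620-0.05555+0.50910+0.06554=0.96358.
\]
Since $\log2.62=0.96317\ldots$, the theorem follows from Proposition~\ref{P.rado}.
\end{proof}

\begin{remark}
It remains open whether $\delta_T(B_1^n)=2^{-n+o(n)}$, and whether there are symmetric convex bodies with $f(K)=3^{-n+o(n)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCR} A. Akhiiarov, P. Boyvalenkov, D. Cherkashin and A. Raigorodskii. Quantum channel bounds for constant-composition codes. arXiv:2611.10827, 2026.

\bibitem{AG} O. Alrabiah and V. Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.

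\bibitem{AD} T. W. Anderson and D. A. Darling. Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Ann. Math. Statist.}, 23:193--212, 1952.

\bibitem{Bl} H. F. Blichfeldt. The minimum value of quadratic forms, and the closest packing of spheres. \emph{Math. Ann.}, 101:605--608, 1929.

\bibitem{DD} G. M. Dall'Ara and A. Dumitrescu. Rado's covering problem for cubes and balls: a semi-survey. Preprint, 2026.

\bibitem{FFV} G. Fejes T\'oth, F. Fodor and V. V\'igh. The packing density of the $n$-dimensional cross-polytope. \emph{Discrete Comput. Geom.}, 54:182--194, 2015.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein. Bounds for packings on the sphere and in space. \emph{Probl. Inf. Transm.}, 14:1--17, 1978.

\bibitem{KT} M. Kova\v cevi\'c and V. Y. F. Tan. Improved bounds on Sidon sets via lattice packings of simplices. \emph{SIAM J. Discrete Math.}, 31:2269--2278, 2017.

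\bibitem{OAI} OpenAI. Ten advances in mathematics and theoretical computer science, Chapter 1. Preprint, 2026.

\bibitem{Rado} R. Rado. Some covering theorems (I). \emph{Proc. London Math. Soc. (2)}, 51:232--264, 1949.

\bibitem{RK} \emph{Rado's covering problem and kissing numbers}. arXiv:2612.18532, 2026.

\bibitem{Ra} R. A. Rankin. On sums of powers of linear forms III. \emph{Nederl. Akad. Wetensch. Proc.}, 51:846--853, 1948.

\bibitem{RS} C. A. Rogers and G. C. Shephard. The difference body of a convex body. \emph{Arch. Math.}, 8:220--233, 1957.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao. Exponential improvements for superball packing upper bounds. \emph{Adv. Math.}, 365:107056, 2020.

\bibitem{Sa} A. Salmon. The rate of the Delsarte bound for binary codes and spheres. arXiv:2610.21263, 2026.

\bibitem{Sch} B. Schumacher. Quantum coding. \emph{Phys. Rev. A}, 51:2738--2747, 1995.

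\bibitem{WY} E. P. Wigner and M. M. Yanase. Information contents of distributions. \emph{Proc. Natl. Acad. Sci. USA}, 49:910--918, 1963.

\bibitem{XG} C. Xie and G. Ge. On the weighted hard-core model and Rado's covering problem for congruent Euclidean balls. arXiv:2608.09744, 2026.

\bibitem{Zu} N. Zubrilina. Beyond Cohn--Elkies. arXiv:2612.31342, 2026.

\end{thebibliography}

\end{document}
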